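\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\title{Smaller $k$-connected subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2003 Caro and Yuster showed that every $2$-connected graph with $n$ vertices and minimum degree $\delta$ has a $2$-connected dominating set of size at most $(1+o(1))n\ln\delta/\delta$. They conjectured the same for $k$-connected graphs, for every fixed $k$. We prove their conjecture. We also prove Kashima's conjecture that a $2$-connected graph with $\delta\ge\sqrt{3n}$ has $2$-connected subgraphs of all orders from $4$ to $n$.
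\end{abstract}

\section{Introduction}

A standard random choice shows that every graph with $n$ vertices and minimum degree $\delta$ has a dominating set of size at most $(1+o(1))n\ln\delta/\delta$, where $o(1)$ tends to zero as $\delta\to\infty$ (see~\cite{AS}). Caro, West and Yuster~\cite{CWY} showed that in a connected graph this set can be chosen connected. The bound cannot be lowered even for highly connected graphs, as random $\delta$-regular graphs show~\cite{AW}.

Call a set of vertices \emph{$k$-connected} if it induces a $k$-connected graph. Caro and Yuster conjectured that higher connectivity also comes at no asymptotic cost:

\begin{conjecture}[Caro, Yuster~\cite{CY}]\label{conj:cy}
For fixed $k$, every $k$-connected graph with $n$ vertices and minimum degree $\delta$ has a $k$-connected dominating set of size at most $(1+o(1))n\ln\delta/\delta$.
\end{conjecture}

The best result towards this conjecture that we know of is their own:

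\begin{theorem}[Caro, Yuster~\cite{CY}]
Conjecture~\ref{conj:cy} holds for $k=2$.
\end{theorem}

We prove the conjecture for all $k$, with a bound that is uniform in $k$:

\begin{theorem}\label{thm:dom}
For every $\epsilon>0$ there is a $C>0$ such that the following holds for all $k\ge1$. Every $k$-connected graph $G$ with $n$ vertices and minimum degree $\delta$ has a $k$-connected set $D$ with
\[ |D|\le \big((1+\epsilon)\ln\delta+Ck\big)\frac n\delta \]
such that every vertex of $G$ has at least $k$ neighbors in $D$.
\end{theorem}

The second term is needed, since in a $\delta$-regular graph any such $D$ has at least $kn/\delta$ vertices.

Every superset of $D$ is again $k$-connected, so $G$ has $k$-connected subgraphs of all orders from $|D|$ to $n$. Yin and Wu~\cite{YW} asked, for $k=2$, which minimum degree forces the smaller orders as well. After linear bounds in~\cite{YW,LN}, Yang~\cite{Yang} showed for every $k\ge2$ that any fixed positive fraction of $n$ suffices when $n$ is large.

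In the other direction, Kashima (see~\cite{OU}) arranged $t$ copies of $K_{3t-2}$ minus an edge in a ring, joining consecutive copies by one edge between ends of the missing edges. This graph has $\delta=\sqrt{3n+1}-2$ and no $2$-connected subgraph of order $3t-1$. He conjectured that it is nearly extremal:

\begin{conjecture}[Kashima, see~\cite{OU}]\label{conj:k}
Every $2$-connected graph with $n$ vertices and minimum degree $\delta\ge\sqrt{3n}$ has a $2$-connected subgraph of order $\ell$ for every $4\le\ell\le n$.
\end{conjecture}

Ozeki and Ueoro~\cite{OU} obtained this conclusion for $\delta\ge 2n^{2/3}+6n^{1/3}+2$. We prove the conjecture, and for $n\ge75$ we match Kashima's example exactly:

\begin{theorem}\label{thm:orders}
Let $G$ be a $2$-connected graph with $n$ vertices and minimum degree $\delta$. Suppose that $\delta\ge\sqrt{3n}$, or that $n\ge75$ and $\delta>\sqrt{3n+1}-2$. Then $G$ has a $2$-connected subgraph of order $\ell$ for every $4\le\ell\le n$.
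\end{theorem}

For larger $k$, Theorem~\ref{thm:dom} gives a polynomial improvement of Yang's bound:

\begin{theorem}\label{thm:korders}
For every $k\ge3$ there is a $C>0$ such that every $k$-connected graph with $n$ vertices and minimum degree $\delta\ge Cn^{1-1/k}$ has a $k$-connected subgraph of order $\ell$ for every $2k\le\ell\le n$.
\end{theorem}

For $k=3$ the exponent is optimal: highly connected bipartite subgraphs of Brown's $K_{3,3}$-free graphs~\cite{Brown} have no $3$-connected subgraph of order $6$.

The good sets of Section~\ref{sec:orders} are loosely modeled on the work of Mousset, Noever and \v{S}kori\'c~\cite{MNS} on small subgraphs of minimum degree $k$. They grow \emph{good sets} by local rules, merge good sets that meet, and show that the obstructions to deleting vertices are confined to a small exceptional set. In Section~\ref{sec:dom} we merge the sides of minimum cuts, a standard step that resembles their merging rule. In Section~\ref{sec:orders} we grow a good set one vertex at a time, and the vertices with a neighbor outside it resemble their exceptional set. The proofs do not depend on any of the results cited above.

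All graphs are finite and simple. A graph is $k$-connected if it has more than $k$ vertices and no separating set of fewer than $k$ vertices. We write $\Gamma(v)$ for the neighborhood of a vertex $v$, and $\Gamma[v]=\Gamma(v)\cup\{v\}$. For a set $A$, we write $\Gamma(A)$ for the set of vertices outside $A$ with a neighbor in $A$. The graph $F+ab$ is $F$ with the edge $ab$ added if it is missing. We often use that a $k$-connected set stays $k$-connected when we add a vertex with at least $k$ neighbors in it.

\section{Proof of Theorem~\ref{thm:dom}}\label{sec:dom}

Fix an integer $s\ge2$ with $(s/(s-1))^2\le1+\epsilon$, and set
\[ C=32s\ln s+2,\qquad d=8ks,\qquad \lambda=\frac{s}{s-1}(\ln\delta+d\ln s). \]
If $\delta\le Ck$, then $D=V(G)$ is as required. So we may assume that $\delta>Ck\ge d$. We start with the usual random choice, as in~\cite{AS}.

\begin{claim}\label{cl:random}
There is a set $D_0$ of at most $(\lambda+1)n/\delta$ vertices such that every vertex of $G$ has at least $d$ neighbors in $D_0$.
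\end{claim}
\begin{proof}
If $\lambda\ge\delta$, take $D_0=V(G)$. Otherwise choose each vertex independently with probability $p=\lambda/\delta$. For each vertex $v$, fix $\delta$ of its neighbors and let $X_v$ be the number of them that were chosen. If $X_v<d$, add $d-X_v$ more of them. As $\max\{y,0\}\le s^y$ for all integers $y$, the expected number of vertices added for $v$ is at most
\[ s^d\,\mathbb E\big[s^{-X_v}\big]=s^d(1-p+p/s)^\delta\le s^de^{-\lambda(1-1/s)}=1/\delta. \]
Hence the resulting set has expected size at most $(\lambda+1)n/\delta$.
\end{proof}

Rather than adding vertices to $D_0$ until it becomes $k$-connected, we delete vertices from $G$ for as long as we can. Chartrand, Kaugars and Lick~\cite{CKL} showed that a $k$-connected graph of large minimum degree has a vertex whose deletion keeps it $k$-connected. We need to know that almost all vertices have this property.

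\begin{claim}\label{cl:critical}
Let $F$ be a $k$-connected graph with $N$ vertices and minimum degree at least $d\ge2k$. Then at most $8kN/d$ vertices of $F$ lie in a separating set of size $k$.
\end{claim}

Let us first see how this implies the theorem. Let $D$ be a minimal $k$-connected set containing $D_0$; one exists because $G$ is $k$-connected. Every vertex has at least $d$ neighbors in $D$, so Claim~\ref{cl:critical} applies to $G[D]$.

If $v\in D\setminus D_0$, then $G[D]-v$ has more than $k$ vertices and is not $k$-connected. Thus $v$ lies in a separating set of $G[D]$ of size $k$. It follows that $|D|-|D_0|\le 8k|D|/d=|D|/s$, and therefore
\[ |D|\le\frac{s}{s-1}\cdot\frac{(\lambda+1)n}{\delta}\le\big((1+\epsilon)\ln\delta+32ks\ln s+2\big)\frac n\delta. \]
This proves Theorem~\ref{thm:dom}, assuming the claim.

\subsection{Proof of Claim~\ref{cl:critical}}

We use the following notion and merging rule, both standard since the work of Mader~\cite{Mader}. Write $V=V(F)$.

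\begin{definition}[Fragment]
For $A\subseteq V$ let $\bar A=V\setminus(A\cup\Gamma(A))$. We call $A$ a \emph{fragment} if $|\Gamma(A)|=k$ and both $A$ and $\bar A$ are nonempty. We call $\Gamma(A)$ its \emph{boundary}.
\end{definition}

Since $F$ is $k$-connected, every separating set of size $k$ is the boundary of a fragment. Moreover, if $A$ is a fragment, then $\bar A$ is a fragment with the same boundary. Every fragment has at least $d+1-k>k$ vertices.

\begin{lemma}\label{lem:merge}
Let $A,B$ be fragments with $A\cap B\ne\emptyset$ and $\bar A\cap\bar B\neq\emptyset$. Then $A\cap B$ and $A\cup B$ are fragments, and $\Gamma(A\cap B)\cup\Gamma(A\cup B)=\Gamma(A)\cup\Gamma(B)$.
\end{lemma}
\begin{proof}
Every vertex lies in at most as many of the sets $\Gamma(A\cap B),\Gamma(A\cup B)$ as of the sets $\Gamma(A),\Gamma(B)$. Each of the former two sets separates $A\cap B$ from $\bar A\cap\bar B$, and so has size at least $k$. Hence both have size exactly $k$, and the two counts agree at every vertex.
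\end{proof}

Let $Z$ be the set of vertices that lie in a separating set of size $k$; we may assume that $Z\ne\emptyset$. Choose a family $\mathcal A$ of fragments whose boundaries cover $Z$, with $|\mathcal A|$ minimum and, subject to this, with $\sum_{A\in\mathcal A}|A||\bar A|$ minimum. Replacing $A$ by $\bar A$ where necessary, we may assume that $|A|\le|\bar A|$ for all $A\in\mathcal A$.

We show that any two members $A,B\in\mathcal A$ are either nested, or disjoint with no edges between them. As fragments have more than $k$ vertices, each of $A,\bar A$ meets $B\cup\bar B$, and each of $B,\bar B$ meets $A\cup\bar A$. So for some $B'\in\{B,\bar B\}$, Lemma~\ref{lem:merge} applies to $A$ and $B'$.

Suppose that neither of $A,B'$ contains the other, and replace $A,B$ by $A\cap B'$ and $A\cup B'$. The boundaries still cover $Z$. Since $|A||\bar A|=|A|(N-k-|A|)$ is a strictly concave function of $|A|$, the sum decreases, a contradiction. Thus $A$ and $B'$ are nested. If $B'=B$, we are done. If $B'=\bar B$, then $|A|\le(N-k)/2\le|\bar B|$ gives $A\subseteq\bar B$, and we are done as well.

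Consequently $\mathcal A\cup\{V\}$, ordered by inclusion, is a tree with root $V$. For a node $A$, let $\pi(A)$ be the set of vertices of $A$ that lie in no child of $A$. These sets are pairwise disjoint. Call $A$ \emph{big} if $|\pi(A)|\ge(d+1-k)/2$. Every leaf is big, and there are at most $2N/(d+1-k)$ big nodes.

Let $A$ be a child of $B$. By the minimality of $|\mathcal A|$, some $z\in\Gamma(A)$ lies in the boundary of no other member of $\mathcal A$. As $z$ has a neighbor in $B$ and $z\notin\Gamma(B)$, we have $z\in B$. The vertex $z$ lies in no child of $A$, because $z\notin A$. It lies in no sibling of $A$, because siblings are not joined by edges. Since $z$ also avoids their boundaries, $\Gamma[z]$ is disjoint from all children and siblings of $A$. Hence
\[ \Gamma[z]\subseteq\pi(A)\cup\pi(B)\cup\Gamma(B). \]
This gives $|\pi(A)|+|\pi(B)|\ge d+1-k$, so $A$ or $B$ is big.

Thus every node that is not big has a big child, and at least half of all nodes are big. We conclude that
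\[ |Z|\le k|\mathcal A|\le \frac{4kN}{d+1-k}\le\frac{8kN}{d}, \]
which proves the claim.

\section{Proof of Theorem~\ref{thm:orders}}\label{sec:orders}

Either hypothesis of the theorem implies
\begin{equation}\label{eq:hyp}
\delta\ge4,\qquad 3n<(\delta+1)(\delta+3),\qquad 2n\le\delta^2-2\delta+4.
\end{equation}
Indeed, if $3n\le\delta^2$, then $n>\delta$ gives $\delta\ge4$, and the last inequality follows from $\delta^2-6\delta+12>0$. Under the second hypothesis we have $\delta\ge14$ and $3n\le\delta^2+4\delta+2$, and the last inequality follows from $\delta^2-14\delta+8>0$.

Suppose for a contradiction that $4\le\ell\le n$ and that no $2$-connected set has size $\ell$.

\begin{definition}[Good set]
A \emph{chain of length $r$} is a sequence $Y_0\subset Y_1\subset\dots\subset Y_r$ of $2$-connected sets, each having one vertex more than the one before. If $r\ge2$, we say that $Y_r$ is \emph{good} and that $Y_{r-2}$ is a \emph{core} of $Y_r$.
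\end{definition}

In a chain, each new vertex has at least two neighbors in the preceding set.

\begin{claim}\label{cl:start}
There is a good set $X$ with $5\le|X|<\ell$.
\end{claim}
\begin{proof}
It suffices to find a good set $X$ with $|X|\ge5$ such that there are $2$-connected sets of all sizes from $4$ to $|X|$. Let $v$ be a vertex of degree $\delta$, and for $w\ne v$ let $T_w=\Gamma(w)\cap\Gamma(v)$. Then $\sum_w|T_w|\ge\delta(\delta-1)$. If some $|T_w|\ge4$, we take a copy of $K_{2,4}$. If $|T_w|=3$ for a neighbor $w$ of $v$, we take $T_w\cup\{v,w\}$, which has a triangle as a core.

Otherwise, by~\eqref{eq:hyp}, at least $\delta(\delta-1)-2(n-1)\ge\delta-2>\delta/3$ non-neighbors $w$ of $v$ satisfy $|T_w|=3$. Two of these triples, say $T_w$ and $T_{w'}$, intersect. The copy of $K_{2,3}$ on $T_w\cup\{v,w\}$ provides the sizes $4$ and $5$. If $|T_w\cap T_{w'}|\ge2$, adding $w'$ gives a good set of size $6$. If $T_w=\{u,a,b\}$ and $T_{w'}=\{u,c,e\}$ share only $u$, then the cycles $vuwa$ and $vuw'c$ span a $2$-connected set of size $6$. Adding $b$ and $e$ gives a good set of size $8$.
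\end{proof}

Let $X$ be a largest good set of size less than $\ell$, and fix a core $X'$ of $X$. Write $x=|X|\ge5$, $H=V(G)\setminus X$ and $h=|H|$. An \emph{ear} is a path with two distinct ends in $X$ and at least one inner vertex, all of whose inner vertices lie in $H$.

\begin{claim}\label{cl:good}
The set $X$ has the following properties.
\begin{enumerate}[(i)]
\item No chain $Y_0\subset\dots\subset Y_r$ with $r\ge2$ satisfies $|Y_0|\le x+1\le|Y_r|$.
\item Every vertex of $H$ has at most one neighbor in $X$.
\item Any two vertices of $G$ have at most $x-2$ common neighbors.
\item No ear with at most three inner vertices has both ends in $X'$.
\end{enumerate}
\end{claim}
\begin{proof}
In (i), the set $Y_r$ would be good and larger than $X$. Then $|Y_0|\le x+1\le\ell\le|Y_r|$, so some $Y_i$ would have size $\ell$.

Each of the other statements follows from (i). For (ii), extend a chain ending in $X$ by a vertex with two neighbors in $X$. For (iii), use the chain from $K_{2,2}$ to $K_{2,x-1}$. For (iv), start with $X'$ together with the ear, and add the two vertices of $X\setminus X'$ in their original order.
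\end{proof}

Let $Q$ be the set of vertices of $X$ with a neighbor in $H$, and let $q=|Q|$. Since $G$ is $2$-connected and $H\ne\emptyset$, there is an ear, and so $q\ge2$.

For $u\in Q$, let $R_u$ consist of the vertices of $H$ that lie in $\Gamma(u)\cap H$ or have a neighbor there. By (ii), every vertex of $H$ has at least $\delta-1$ neighbors in $H$, so $|R_u|\ge\delta$. If $R_u$ and $R_{u'}$ intersect for $u\ne u'$, then $u$ and $u'$ are the ends of an ear with at most three inner vertices. By (iv), the sets $R_u$ with $u\in Q\cap X'$ are therefore disjoint. In particular,
\begin{equation}\label{eq:q}
(q-2)\delta\le h.
\end{equation}

\begin{claim}\label{cl:large}
We have $x\ge\delta+1$.
\end{claim}
\begin{proof}
Suppose that $x\le\delta$. Then every $u\in X$ has at least $\delta-x+1\ge1$ neighbors in $H$. So $Q=X$, and~\eqref{eq:q} gives $h\ge(x-2)\delta$.

Each neighbor of $u$ in $H$ has at least $\delta-1$ neighbors in $R_u$. By (iii), each vertex of $R_u$ is counted in this way at most $x-2$ times. Hence $|R_u|\ge(\delta-x+1)(\delta-1)/(x-2)$. Summing over the $x-2$ vertices $u\in X'$ gives $h\ge(\delta-x+1)(\delta-1)$. Adding the two bounds on $h$, we get
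\[ 2n=2h+2x\ge\delta^2-2\delta-1+3x\ge\delta^2-2\delta+14, \]
contradicting~\eqref{eq:hyp}.
\end{proof}

By Claim~\ref{cl:large} and~\eqref{eq:hyp}, we now have
\begin{equation}\label{eq:h}
3h<\delta(\delta+1)\qquad\text{and}\qquad 2h\le\delta^2-4\delta+2.
\end{equation}

To explain the remaining steps, we recall the argument of Ozeki and Ueoro~\cite{OU}. They attach a copy of $K_{2,t}$ to the current subgraph by two paths of length $O(n/\delta)$, and then discard vertices of $K_{2,t}$ to correct the order. This needs $t$ to be of order $n/\delta$, which is the source of the exponent $2/3$. We keep their idea of spare vertices, but find these vertices inside $X$. If $Q$ is large, then there is a short ear and few spare vertices are needed. If $Q$ is small, then few vertices obstruct deletions from $X$. The next two claims quantify this.

Let $P=ap_1\dots p_jb$ be a shortest ear.

\begin{claim}\label{cl:ear}
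We have $2q\le\delta$ and $j+2q\le\delta+3$.
\end{claim}
\begin{proof}
By~\eqref{eq:q} and~\eqref{eq:h}, we have $2q\le\delta+2/\delta$, and so $2q\le\delta$. This also settles the second inequality when $j\le3$.

If $j\ge4$, then all the sets $R_u$ with $u\in Q$ are disjoint. Hence $q\delta\le h$, and~\eqref{eq:h} gives $3q\le\delta$. As $q\ge2$, this settles the cases $j=4$ and $j=5$.

Now let $j\ge6$, and let $B=H\cap\bigcup_i\Gamma[p_i]$. Since $P$ is shortest, among the $p_i$ only $p_1$ and $p_j$ have neighbors in $X$, and they have one each. For the same reason, each vertex of $H$ lies in at most three of the sets $\Gamma[p_i]$, and $p_1$ and $p_j$ lie in only two. Therefore
\[ j(\delta+1)-2\le\sum_{i=1}^j|\Gamma[p_i]\cap H|\le3|B|-2. \]

Let $u\in Q\setminus\{a,b\}$, and suppose that $R_u$ meets $\Gamma[p_i]$. Then there is an ear from $u$ to $a$ with at most $i+2$ inner vertices, and one from $u$ to $b$ with at most $j-i+3$. As $j+5<2j$, one of them is shorter than $P$. So $R_u$ is disjoint from $B$, and
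\[ j(\delta+1)+3(q-2)\delta\le3h<\delta(\delta+1). \]
Since $3\delta\ge2(\delta+1)$, it follows that $j+2(q-2)<\delta$.
\end{proof}

\begin{claim}\label{cl:delete}
For some $r\ge\delta-2q+2$ there are sets $X=X_0\supset X_1\supset\dots\supset X_r\supseteq Q$ such that $|X_i|=x-i$ and $G[X_i]+ab$ is $2$-connected for every $i$.
\end{claim}

We defer the proof of this claim and finish the argument. Replacing the edge $ab$ by the path $P$ shows that every set $X_i\cup V(P)$ is $2$-connected. These sets form a chain of length $r$, with sizes from $x+j-r$ to $x+j$. By Claim~\ref{cl:ear} we have $r\ge2$ and $r\ge j-1$. This contradicts Claim~\ref{cl:good}~(i) and proves Theorem~\ref{thm:orders}.

\subsection{Proof of Claim~\ref{cl:delete}}

The following lemma plays the role that the cover lemma has in~\cite{MNS}.

\begin{lemma}\label{lem:block}
Let $F$ be a $2$-connected graph with an edge $ab$, and let $\{a,b\}\subseteq Q\subsetneq V(F)$. Suppose that $F-v$ is not $2$-connected for any $v\notin Q$. Then some vertex outside $Q$ has degree at most $2|Q|-2$.
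\end{lemma}
\begin{proof}
We use induction on the order of $F$. The statement is clear for a triangle, so let $F$ have at least four vertices. Put $W=V(F)\setminus Q$. Every $v\in W$ lies in a separating set $\{v,v'\}$. Since $ab$ is an edge, some component $A_v$ of $F-\{v,v'\}$ contains neither $a$ nor $b$.

Suppose first that some $A_v$ meets $W$. Let
\[ F'=F[A_v\cup\{v,v'\}]+vv'\qquad\text{and}\qquad Q'=(Q\cap A_v)\cup\{v,v'\}. \]
Then $F'$ is $2$-connected and smaller than $F$, and $|Q'|\le|Q|$. The graph $(F-A_v)+vv'$ is also $2$-connected. Gluing two $2$-connected graphs along an edge gives a $2$-connected graph, whether or not the edge is kept. Hence, if $F'-u$ were $2$-connected for some $u\in A_v\cap W$, then $F-u$ would be too. So the induction hypothesis applies to $F'$, the edge $vv'$ and the set $Q'$. It yields a vertex of $A_v\cap W$ of degree at most $2|Q|-2$, and this vertex has the same degree in $F$.

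We may thus assume that $A_v\subseteq Q\setminus\{a,b\}$ for every $v\in W$. Let $Z$ be the set of vertices of $Q\setminus\{a,b\}$ with at most two neighbors in $W$. Then $A_v\subseteq Z$, so every $v\in W$ has a neighbor in $Z$. Fix $w\in W$. Counting the edges between $W$ and $Z$ gives $|W|-1+|\Gamma(w)\cap Z|\le2|Z|$. Therefore
\[ \deg(w)\le|W|-1+|\Gamma(w)\cap Z|+|Q\setminus Z|\le|Z|+|Q|\le2|Q|-2. \qedhere \]
\end{proof}

To prove Claim~\ref{cl:delete}, start with $G[X]+ab$. Delete vertices outside $Q$, one at a time, for as long as this can be done while keeping the graph $2$-connected. Suppose that the process stops after $r$ steps, with vertex set $X_r$.

If $X_r=Q$, then $r=x-q\ge\delta-2q+2$ by Claim~\ref{cl:large}. Otherwise Lemma~\ref{lem:block} gives a vertex $v\in X_r\setminus Q$ with at most $2q-2$ neighbors in $X_r$. All neighbors of $v$ in $G$ lie in $X$, so at least $\delta-r$ of them lie in $X_r$. Again $r\ge\delta-2q+2$, as claimed.

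\section{Proof of Theorem~\ref{thm:korders}}

Let $C$ be large in terms of $k$. Then $\delta$ is large too, and $n/\delta\le\sqrt\delta$. So Theorem~\ref{thm:dom} gives a set $D$ with $|D|\le\delta/4$, and its supersets provide all orders from $\delta/4$ to $n$.

For the smaller orders, let $m=\lceil8kn/\delta\rceil$, and note that $m+k\le\delta/2$. The average number of common neighbors of a set of $k-1$ vertices is at least
\[ n\binom{\delta}{k-1}\Big/\binom{n}{k-1}\ge n\Big(\frac{\delta}{2n}\Big)^{k-1}\ge\frac{C^k}{2^{k-1}}\cdot\frac n\delta\ge m. \]
Fix a set $A$ of $k-1$ vertices and a set $U$ of $m$ common neighbors of $A$.

At least $m\delta/2$ edges join $U$ to vertices outside $A\cup U$. At most $2kn\le m\delta/4$ of these edges end in a vertex with fewer than $2k$ neighbors in $U$. Hence some $u\in U$ has neighbors $y_1,\dots,y_t\notin A\cup U$, with $t\ge\delta/4$, that each have at least $2k$ neighbors in $U$.

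Set aside a set $R\subseteq U\setminus\{u\}$ of $k-1$ neighbors of $y_1$. For each $i$, choose a set $T_i\subseteq U\setminus R$ of $k$ neighbors of $y_i$ with $u\in T_i$. The sets $A\cup\{y_i\}\cup T_i$ each span a copy of $K_{k,k}$, and they all contain the $k$ vertices of $A\cup\{u\}$. So the union $S_i$ of the first $i$ of them is $k$-connected. We have
\[ |S_1|=2k,\qquad |S_{i+1}|\le|S_i|+k,\qquad |S_t|\ge\delta/4. \]
Each of the $k-1$ vertices of $R$ lies outside $S_t$ and has $k$ neighbors in $S_1$. Adding subsets of $R$ to the sets $S_i$ therefore gives all orders from $2k$ to $\delta/4$. This completes the proof.

\end{document}
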